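\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\tS}{\tilde{\mathbf{S}}}
\newcommand{\tM}{\tilde{\mathbf{M}}}
\newcommand{\AT}{\mathcal{A}_\bullet(T)}
\newcommand{\As}{\mathcal{A}_\bullet^\varsigma(\tilde T)}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\by}{\mathbf{y}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{teo*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A short proof of the restriction formula]{A short proof of the restriction formula for skew-symmetrizable cluster algebras from surfaces}
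\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a short proof of Ciliberti's formula relating the skew-symmetrizable cluster algebra of an unpunctured surface with an involution to the skew-symmetric cluster algebra of the collapsed surface. As long as the invariant arc is not flipped, the seeds of the two algebras differ only by squaring one variable. Every cluster variable covered by the formula is at most two mutations away from such a seed, and the formula follows from two Ptolemy relations in a pentagon.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The generators of a cluster algebra \cite{FZ1}, called \emph{cluster variables}, are produced from initial variables $u_1,\dots,u_n$ by iterated mutation. With principal coefficients $y_1,\dots,y_n$, each of them is encoded by its \emph{$F$-polynomial} and its \emph{$\bg$-vector} \cite{FZ4}. For the cluster algebras of triangulated surfaces \cite{FST,FT} and orbifolds \cite{FeST}, the cluster variables are indexed by arcs, and mutations are flips.

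Ciliberti \cite{C2} considers an unpunctured surface $\tS$ with an orientation-preserving involution $\varsigma$, and an invariant triangulation $\tilde T$ whose only invariant arc $\tau_n$ cuts $\tS$ in two. These data define a skew-symmetrizable cluster algebra $\As$, with a cluster variable $x_{[\gamma]}$ for each non-crossing $\varsigma$-orbit $[\gamma]$ of arcs. Replacing one half of $\tS$ by a triangle with a new vertex $\blacksquare$ gives a surface $\bS$ with a triangulation $T$, hence a skew-symmetric cluster algebra $\AT$. It also turns $[\gamma]$ into a set $\Res([\gamma])$ of arcs of $\bS$. The first main theorem of \cite{C2}, which we call the \emph{restriction formula}, compares the two algebras. Put $D=\operatorname{diag}(1,\dots,1,2)$.

\begin{teo*}[\ref{thm:main}]
Let $[\gamma]\not\subset\tilde T$ be a non-crossing $\varsigma$-orbit.
\begin{itemize}
\item[(i)] Suppose that $\Res([\gamma])=\{\gamma_1\}$. Then $F_{[\gamma]}=F_{\gamma_1}$. The vector $\bg_{[\gamma]}$ equals $D\bg_{\gamma_1}+\be_n$ if $\gamma_1$ crosses $\tau_n$, and $D\bg_{\gamma_1}$ if it does not.
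\item[(ii)] Suppose that $\Res([\gamma])=\{\gamma_1,\gamma_2\}$, where $\gamma_1$ and $\gamma_2$ cross at the endpoint $\blacksquare$, with smoothing $\gamma_3$. Then
\[
F_{[\gamma]}=F_{\gamma_1}F_{\gamma_2}-\by^{\bd_{\gamma_1,\gamma_2}}F_{\gamma_3},
\qquad
\bg_{[\gamma]}=D(\bg_{\gamma_1}+\bg_{\gamma_2}+\be_n),
\]
where $\bd_{\gamma_1,\gamma_2}$ counts the passages of the elementary laminations of $T$ across both $\gamma_1$ and $\gamma_2$.
\end{itemize}
\end{teo*}

The snake graph expansion and the Caldero--Chapoton formula of \cite{C2} are both deduced there from this theorem. We do not revisit those deductions.

The proof in \cite{C2} is an induction on the number of crossings of $\gamma$ with $\tilde T$. In each of three cases, it matches a skein relation with coefficients on the orbifold $\tS/\varsigma$ \cite{FeST,FeT} against skein relations on $\bS$ \cite{MW}, first for $F$-polynomials and then for $\bg$-vectors.

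We keep the arc fixed and move the triangulation. The initial exchange matrices of the two algebras differ by a factor $2$ in row $n$, and mutations in the other directions preserve this. So, while $\tau_n$ is not flipped, the new cluster variables differ only by the substitution $u_n\mapsto u_n^2$. One flip of $\tau_n$ then completes the proof of (i), and one further flip gives (ii). We obtain identities between the cluster variables themselves, which give $F$-polynomials and $\bg$-vectors together. No skein relation or lamination on the orbifold is needed, and on $\bS$ we write down only two exchange relations.

\vspace{0.3cm}

The polygon case of the theorem is also due to Ciliberti \cite{C1}. It is set in the type $B$ model of Fomin and Zelevinsky, and our relation \eqref{eq:third} appears, with unspecified coefficients, in \cite[Proposition 12.9]{FZ2}. It is remarked in \cite{C2}, as a consequence of the theorem, that such relations become identities in $\AT$; we check one such identity directly. Once $u_n$ is frozen, our substitution is a standard change of coefficients \cite{FZ4,Fr}. It is suggested by the fact that the loop around an orbifold point of weight $2$ behaves as the square of the arc it encloses \cite{FeST}. Reading \cite{R} studies ring homomorphisms between cluster algebras when one exchange matrix dominates the other, as happens here. The recent orbifold expansion formulas of \cite{BKKKY} concern generalized cluster algebras and do not treat points of weight $2$.

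\vspace{0.3cm}

Section \ref{s1} fixes the notation and states the results we quote, namely the correspondence between flips and mutations and the Ptolemy relation. Section \ref{s2} contains the proof.

\section{Cluster algebras from surfaces}\label{s1}

Write $[b]_+=\max(b,0)$. A \emph{seed} consists of cluster variables $z_1,\dots,z_n$, the frozen variables $z_{n+i}=y_i$ for $1\le i\le n$, and a $2n\times n$ integer matrix $(b_{ij})$. \emph{Mutation} in direction $k$ is given by
\begin{gather}
z_kz_k'=\prod_{i=1}^{2n}z_i^{[b_{ik}]_+}+\prod_{i=1}^{2n}z_i^{[-b_{ik}]_+},\label{eq:exchange}\\
b'_{ij}=\begin{cases}-b_{ij}&\text{if }k\in\{i,j\},\\
b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+&\text{otherwise.}\end{cases}\label{eq:mutation}
\end{gather}
The right-hand side of \eqref{eq:exchange} is the $k$-th \emph{exchange binomial}. We always write its two terms in this order, so that it displays column $k$ of the matrix.

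The cluster algebra of a skew-symmetrizable $n\times n$ matrix $B$ with \emph{principal coefficients} has initial variables $u_1,\dots,u_n$ and initial matrix $\left(\begin{smallmatrix}B\\ I\end{smallmatrix}\right)$. Its cluster variables lie in $\mathbb{Z}[u_1^{\pm1},\dots,u_n^{\pm1},y_1,\dots,y_n]$ and are homogeneous for the grading
\begin{equation}\label{eq:grading}
\deg u_i=\be_i,\qquad \deg y_i=-B\be_i,
\end{equation}
where $\be_1,\dots,\be_n$ is the standard basis of $\mathbb{Z}^n$ \cite[Sections 3 and 6]{FZ4}. The $\bg$-vector of a cluster variable is its degree, and its $F$-polynomial is its value at $u_1=\dots=u_n=1$. We write $\by^{\bd}=\prod_i y_i^{d_i}$.

\subsection{Skew-symmetric cluster algebras from surfaces}

Let $\bS$ be a compact connected oriented surface with non-empty boundary, and let $\bM\subset\partial\bS$ be a finite set meeting every boundary component. Arcs, triangulations and flips are as in \cite{FST}, and the segments of $\partial\bS$ between consecutive marked points are called \emph{boundary arcs}. Any two triangulations are related by flips \cite{H}. A \emph{polygon} in $\bS$ has arcs or boundary arcs as sides and an embedded open disc as interior. Some of its vertices or sides may coincide in $\bS$.

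Fix a triangulation $T=\{\tau_1,\dots,\tau_n\}$. The $(i,j)$ entry of $B(T)$ is the number of triangles in which $\tau_j$ follows $\tau_i$ clockwise, minus the number in which $\tau_i$ follows $\tau_j$ clockwise. Let $\AT$ be the cluster algebra of $B(T)$ with principal coefficients.

\begin{definition}[Elementary laminations]\label{def:lam}
The curve $L_i$ is obtained from $\tau_i$ by sliding both endpoints slightly along $\partial\bS$ in the clockwise direction, that is, with $\bS$ on the right. It is taken in minimal position with the arcs under consideration. For two sides $s,t$ of a given polygon, the $i$-th coordinate of $\bd_{s,t}\in\mathbb{Z}_{\ge0}^n$ is the number of segments of $L_i$ that run through the polygon between $s$ and $t$.
\end{definition}

\begin{theorem}[{\cite{FST}, \cite[Chapters 12--13 and Proposition 17.3]{FT}}]\label{thm:surface}
The cluster variables $x_\gamma$ of $\AT$ are indexed by the arcs and the seeds by the triangulations, so that $x_{\tau_i}=u_i$ and mutations are flips. Put $x_s=1$ for a boundary arc $s$. Suppose that a flip replaces $\eta$ by $\eta^*$ in a quadrilateral with sides $s_1,s_2,s_3,s_4$, listed clockwise from an end of $\eta$. Then \eqref{eq:exchange} is the Ptolemy relation
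\begin{equation}\label{eq:ptolemy}
x_\eta x_{\eta^*}=\by^{\bd_{s_1,s_3}}x_{s_2}x_{s_4}+\by^{\bd_{s_2,s_4}}x_{s_1}x_{s_3}.
\end{equation}
\end{theorem}

We write $F_\gamma$ and $\bg_\gamma$ for the $F$-polynomial and the $\bg$-vector of $x_\gamma$.

\subsection{Skew-symmetrizable cluster algebras from surfaces with an involution}

Let $(\tS,\tM)$ be a marked surface as above, with an orientation-preserving diffeomorphism $\varsigma$ of order $2$ that preserves $\tM$. The following notions are those of \cite{C2}.

\begin{definition}[Admissible triangulation]
A $\varsigma$-invariant triangulation $\tilde T$ is \emph{admissible} if its arcs can be listed without repetition as $\tau_1,\dots,\tau_n,\varsigma\tau_1,\dots,\varsigma\tau_{n-1}$, where $\varsigma\tau_n=\tau_n$ and no triangle has two sides $\tau_i$ and $\varsigma\tau_j$ with $i,j<n$.
\end{definition}

Fix such a $\tilde T$. The arc $\tau_n$ cuts $\tS$ into two halves $\bS_0$ and $\varsigma\bS_0$, where $\bS_0$ is triangulated by $\tau_1,\dots,\tau_{n-1}$. A non-trivial orientation-preserving involution fixes no boundary point. Hence the endpoints $a,b$ of $\tau_n$ are exchanged by $\varsigma$, and
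\begin{equation}\label{eq:ab}
a\neq b.
\end{equation}
The \emph{collapsed surface} $\bS$ is $\bS_0$ with a triangle glued along $\tau_n$. Its new marked point is denoted by $\blacksquare$, and it is triangulated by $T=\{\tau_1,\dots,\tau_n\}$. Let $\As$ be the cluster algebra of $DB(T)$ with principal coefficients, where $D=\operatorname{diag}(1,\dots,1,2)$.

This is the cluster algebra of the orbifold $\tS/\varsigma$, with one orbifold point of weight $2$. The arcs of the orbifold lift to the \emph{non-crossing} orbits $[\gamma]=\{\gamma,\varsigma\gamma\}$, those in which $\gamma$ and $\varsigma\gamma$ are equal or compatible. The notation $x_{[\gamma]}$ is defined by the following result, which we state on $\tS$.

\begin{theorem}[{\cite[Theorem 5.9 and Section 9]{FeST}}]\label{thm:orbifold}
The cluster variables $x_{[\gamma]}$ of $\As$ are indexed by the non-crossing orbits and the seeds by the $\varsigma$-invariant triangulations, so that $x_{[\tau_i]}=u_i$ and mutation at $x_{[\gamma]}$ flips the arcs of $[\gamma]$.
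\end{theorem}

We write $F_{[\gamma]}$ and $\bg_{[\gamma]}$ accordingly, and put $x_{[s]}=1$ for a boundary arc $s$.

\begin{definition}[Restriction]
Put the arcs of a non-crossing orbit $[\gamma]\ne[\tau_n]$ in minimal position with $\tau_n$ and cut them along $\tau_n$. Keep the pieces lying in $\bS_0$, and extend every cut end to $\blacksquare$ inside the new triangle. The resulting set of compatible arcs of $\bS$ is $\Res([\gamma])$.
\end{definition}

\begin{definition}[Smoothing at $\blacksquare$]\label{def:smoothing}
Two distinct compatible arcs or boundary arcs $\gamma_1,\gamma_2$ \emph{cross at the endpoint $\blacksquare$} if each has exactly one end there. Their \emph{smoothing} $\gamma_3$ is their concatenation at $\blacksquare$, pushed off that point. It is an arc or a boundary arc, and $\gamma_1,\gamma_2,\gamma_3$ bound a triangle, in which $\bd_{\gamma_1,\gamma_2}$ is computed.
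\end{definition}

\section{The restriction formula}\label{s2}

\begin{theorem}[\cite{C2}]\label{thm:main}
Let $[\gamma]\not\subset\tilde T$ be a non-crossing $\varsigma$-orbit.
\begin{itemize}
\item[(i)] Suppose that $\Res([\gamma])=\{\gamma_1\}$. Then $F_{[\gamma]}=F_{\gamma_1}$. The vector $\bg_{[\gamma]}$ equals $D\bg_{\gamma_1}+\be_n$ if $\gamma_1$ crosses $\tau_n$, and $D\bg_{\gamma_1}$ if it does not.
\item[(ii)] Suppose that $\Res([\gamma])=\{\gamma_1,\gamma_2\}$, where $\gamma_1$ and $\gamma_2$ cross at the endpoint $\blacksquare$, with smoothing $\gamma_3$. Then
\[
F_{[\gamma]}=F_{\gamma_1}F_{\gamma_2}-\by^{\bd_{\gamma_1,\gamma_2}}F_{\gamma_3},
\qquad
\bg_{[\gamma]}=D(\bg_{\gamma_1}+\bg_{\gamma_2}+\be_n).
\]
\end{itemize}
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\begin{scope}
\coordinate (a) at (270:2); \coordinate (p) at (210:2);
\coordinate (q) at (150:2); \coordinate (b) at (90:2);
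\coordinate (pp) at (30:2); \coordinate (qq) at (330:2);
\draw (a) -- node[below left] {$\alpha$} (p) -- node[left] {$\gamma_3$} (q)
  -- node[above left] {$\beta$} (b) -- (pp) -- (qq) -- (a);
\draw (a) -- node[pos=0.36,right] {$\tau_n$} (b);
\draw (p) -- node[pos=0.45,left] {$\eta$} (b);
\draw[dashed] (p) -- node[pos=0.75,below] {$\delta$} (pp);
\draw[red,thick] (q) -- (pp);
\draw[red,thick] (p) -- (qq);
\node[below] at (a) {$a$}; \node[left] at (p) {$p$};
\node[left] at (q) {$q$}; \node[above] at (b) {$b$};
\node[right] at (pp) {$p'$}; \node[right] at (qq) {$q'$};
\end{scope}
\begin{scope}[xshift=6.2cm]
\coordinate (A) at (270:2); \coordinate (P) at (210:2);
\coordinate (Q) at (150:2); \coordinate (B) at (90:2);
\coordinate (S) at (0:2);
\draw (S) -- node[below right] {$\lambda$} (A) -- node[below left] {$\alpha$} (P)
  -- node[left] {$\gamma_3$} (Q) -- node[above left] {$\beta$} (B)
  -- node[above right] {$\rho$} (S);
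\draw (A) -- node[pos=0.75,right] {$\tau_n$} (B);
\draw (P) -- node[pos=0.33,right] {$\eta$} (B);
\draw[red,thick] (S) -- node[pos=0.4,below] {$\gamma_1$} (P);
\draw[red,thick] (S) -- node[pos=0.3,above] {$\gamma_2$} (Q);
\node[below] at (A) {$a$}; \node[left] at (P) {$p$};
\node[left] at (Q) {$q$}; \node[above] at (B) {$b$};
\node at (S) {$\blacksquare$};
\end{scope}
\end{tikzpicture}
\caption{An orbit $[\gamma]$ in a hexagon of $\tS$, and its restriction in a pentagon of $\bS$, both in red.}
\label{fig}
\end{figure}

\begin{example}
Let $\tS$ be the hexagon of Figure \ref{fig} itself, with $n=2$ and $\tau_1=\eta$. Then $F_{\gamma_1}=1+y_2$, $F_{\gamma_2}=1+y_1+y_1y_2$, $F_{\gamma_3}=1$ and $\bd_{\gamma_1,\gamma_2}=\be_2$, while $\bg_{\gamma_1}=-\be_2$ and $\bg_{\gamma_2}=-\be_1$. The theorem gives $F_{[\gamma]}=1+y_1(1+y_2)^2$ and $\bg_{[\gamma]}=-\be_1$.
\end{example}

\begin{notation}
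Let $\varphi$ be the ring endomorphism of $\mathbb{Z}[u_1^{\pm1},\dots,u_n^{\pm1},y_1,\dots,y_n]$ that sends $u_n$ to $u_n^2$ and fixes the other variables. For a triangulation $U$ of $\bS$ containing $\tau_n$, let $\tilde U=U\cup\varsigma U$ be the corresponding triangulation of $\tS$. The arc $\tau_n$ keeps the index $n$.
\end{notation}

\begin{lemma}\label{lem}
Let $U$ be a triangulation of $\bS$ containing $\tau_n$. The $2n\times n$ matrix of $\tilde U$ is that of $U$ with row $n$ doubled, and $x_{[\alpha]}=\varphi(x_\alpha)$ for all $\alpha\in U\setminus\{\tau_n\}$. Consequently, $\varphi$ maps each of the $n$ exchange binomials of $U$ to the corresponding one of $\tilde U$.
\end{lemma}

\begin{proof}
The last assertion follows from the first two, because $\varphi$ doubles the exponent of $u_n$. The first two hold for $T$, and $U$ is reached from $T$ by flips inside $\bS_0$, that is, by mutations in directions $k\neq n$. Such a mutation commutes with doubling row $n$: in \eqref{eq:mutation}, the new row $n$ is positively homogeneous of degree one in the old row $n$, and no other new row depends on it. Since $\varphi$ matches the $k$-th binomials and the old $k$-th variables, it matches the new $k$-th variables.
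\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\gamma$ crosses $\tau_n$ more than once, then $\Res([\gamma])$ contains both a loop at $\blacksquare$ and an arc with only one end there, so neither (i) nor (ii) applies. This leaves three cases, the first two of which make up (i). We show that
\begin{equation}\label{eq:main}
x_{[\gamma]}=\begin{cases}
\varphi(x_{\gamma_1})&\text{if $\gamma$ does not cross $\tau_n$,}\\
u_n\,\varphi(x_{\gamma_1})&\text{if $\gamma=\varsigma\gamma$ crosses $\tau_n$ once,}\\
\varphi\bigl(u_nx_{\gamma_1}x_{\gamma_2}-\by^{\bd_{\gamma_1,\gamma_2}}x_{\gamma_3}\bigr)&\text{if $\gamma\ne\varsigma\gamma$ crosses $\tau_n$ once.}
\end{cases}
\end{equation}
This suffices. Setting all $u_i=1$ gives the $F$-polynomials. By \eqref{eq:grading}, $\varphi$ takes elements of degree $\bg$ for $B(T)$ to elements of degree $D\bg$ for $DB(T)$, which gives the $\bg$-vectors. (The two terms in the last line have the same degree, since $x_{[\gamma]}$ is homogeneous.)

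Name the endpoints of $\tau_n$ so that the new triangle has vertices $\blacksquare,a,b$ in clockwise order, and let $\lambda=\blacksquare a$ and $\rho=b\blacksquare$ be its boundary sides. A prime on a vertex denotes its image under $\varsigma$. An arc crossing $\tau_n$ once is determined by its two halves, so its orbit is determined by its restriction.

\medskip
\noindent 1) \emph{No crossing.} Apply Lemma \ref{lem} to a triangulation containing $\gamma_1$ and $\tau_n$.

\medskip
\noindent 2) \emph{One crossing, $\gamma=\varsigma\gamma$.} Smoothing the pairs $\lambda,\gamma_1$ and $\gamma_1,\rho$ gives a quadrilateral $\blacksquare apb$ with diagonals $\gamma_1$ and $\tau_n$. Complete its sides and $\tau_n$ to a triangulation $U$. Flipping $\tau_n$ gives $\gamma_1$ in $U$, and it gives the diagonal $pp'=\gamma$ of $apbp'$ in $\tilde U$. By Lemma \ref{lem} for the $n$-th binomial,
\[
u_nx_{[\gamma]}=\varphi(u_nx_{\gamma_1})=u_n^2\,\varphi(x_{\gamma_1}).
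\]

\medskip
\noindent 3) \emph{One crossing, $\gamma\neq\varsigma\gamma$.} The claim is symmetric in $\gamma_1$ and $\gamma_2$, so assume that $\lambda,\gamma_1,\gamma_2,\rho$ leave $\blacksquare$ in this order. Smoothing consecutive pairs gives a pentagon $\blacksquare apqb$ with clockwise sides $\lambda,\alpha,\gamma_3,\beta,\rho$, as in Figure \ref{fig}. Complete its sides and its diagonals $\tau_n=ab$ and $\eta=pb$ to a triangulation $U$, and let $k$ be the index of $\eta$. Mutate in direction $n$ and then in direction $k$. Starting from $U$, this produces $\gamma_1$ and then $\gamma_2$. Starting from $\tilde U$, it produces $\delta=pp'$ and then $\{qp',pq'\}=[\gamma]$, inside the hexagon $apqbp'q'$.

No arc of $T$ ends at $\blacksquare$, so no $L_i$ ends on $\lambda$. Hence the two relations \eqref{eq:ptolemy} in $\AT$ are
\begin{align}
u_nx_{\gamma_1}&=Y_1\,x_\eta+x_\alpha,\label{eq:first}\\
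x_\eta x_{\gamma_2}&=Y_2\,x_{\gamma_1}x_\beta+Y_3\,x_{\gamma_3},\label{eq:second}
\end{align}
with $Y_1=\by^{\bd_{\alpha,\rho}}$, $Y_2=\by^{\bd_{\gamma_3,\rho}}$ and $Y_3=\by^{\bd_{\beta,\gamma_1}}$. For the same reason, a segment of $L_i$ in the pentagon crosses both $\gamma_1$ and $\gamma_2$ exactly when it joins $\alpha$ to $\rho$ or to $\beta$. These two kinds of segments are counted by $Y_1$ and $Y_3$, so
\begin{equation}\label{eq:d}
Y_1Y_3=\by^{\bd_{\gamma_1,\gamma_2}}.
\end{equation}

We now find the counterpart of \eqref{eq:second} in $\As$. Let $(b_{ij})$ be the matrix of $U$. By \eqref{eq:first}, we have $b_{nk}=-b_{kn}=-1$, and the only negative entry of column $n$ is a $-1$ in the row of $\alpha$ (there is none if $\alpha$ is a boundary arc). By \eqref{eq:mutation} and Lemma \ref{lem}, mutation in direction $n$ turns column $k$ into
\[
b'_{nk}=r,\qquad b'_{ik}=b_{ik}-r[-b_{in}]_+\quad(i\neq n),
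\]
where $r=1$ for $U$ and $r=2$ for $\tilde U$. For $r=1$ this is the column displayed by \eqref{eq:second}. Passing to $r=2$ doubles its $n$-th entry, subtracts $1$ in the row of $\alpha$, and changes nothing else. The subtraction cannot cancel the factor $x_\beta$: since $\bS$ is oriented, $\alpha=\beta$ would glue $ap$ to $bq$ with $a=b$, against \eqref{eq:ab}. Therefore
\begin{equation}\label{eq:third}
x_{[\eta]}x_{[\gamma]}=Y_2\,x_{[\delta]}^2x_{[\beta]}+Y_3\,x_{[\gamma_3]}x_{[\alpha]}.
\end{equation}
Case 2) gives $x_{[\delta]}^2=\varphi(u_nx_{\gamma_1}^2)$. So, by Lemma \ref{lem}, the right-hand side of \eqref{eq:third} is the image under $\varphi$ of
\begin{align*}
Y_2u_nx_{\gamma_1}^2x_\beta+Y_3x_{\gamma_3}x_\alpha
&=u_nx_{\gamma_1}(x_\eta x_{\gamma_2}-Y_3x_{\gamma_3})+Y_3x_{\gamma_3}(u_nx_{\gamma_1}-Y_1x_\eta)\\
&=x_\eta\,(u_nx_{\gamma_1}x_{\gamma_2}-Y_1Y_3\,x_{\gamma_3}),
\end{align*}
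where we used \eqref{eq:second} and \eqref{eq:first}. Dividing by $x_{[\eta]}=\varphi(x_\eta)$ and applying \eqref{eq:d} gives the last line of \eqref{eq:main}.
\end{proof}

\begin{remark}
The orbits covered by the theorem are called \emph{nice} in \cite{C2}. When $\tS$ is a disc, all orbits are nice. In general a restriction may contain loops at $\blacksquare$, and Definition \ref{def:smoothing} makes explicit that the arcs in (ii) are not such loops. This is needed to speak of \emph{the} smoothing at $\blacksquare$, and (ii) would be false without it.

Indeed, an invariant arc crossing $\tau_n$ three times restricts to two arcs, one of them a loop at $\blacksquare$. In every seed of $\As$ the entries $b_{nj}=-2b_{jn}$ are even, and so is the last coordinate of each $\deg y_j$. By \eqref{eq:exchange}, the parity of the last coordinate of $\deg z_j$ is thus unchanged by mutation. It is odd for $j=n$, that is, for invariant arcs, whereas every vector in $D\mathbb{Z}^n$ has even last coordinate.
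\end{remark}

\end{document}
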